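\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\met}{\mathcal{MET}}
\newcommand{\Diff}{\mathrm{DIFF}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\p}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\sect}[1]{\vspace{.35in}\noindent{\bf\large #1}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof that the Teichm\"uller Space of Pinched Negatively
Curved Metrics is not Contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farrell and Ontaneda showed that every closed hyperbolic manifold of large
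dimension has a finite cover $N$ for which the inclusion
$\cT^\epsilon(N)\hookrightarrow\cT(N)$, of the Teichm\"uller space of
$\epsilon$-pinched negatively curved metrics in that of all metrics, is
non-zero on certain homotopy groups. We prove their theorem, with an explicit
bound on the dimension, from one commutator of two diffeomorphisms and one
computation of an $\hat A$-genus. No pseudoisotopy theory, surgery, smoothing
theory or topological rigidity is used.
\end{abstract}

\sect{Section 0. Introduction.}

All manifolds are smooth, and hyperbolic manifolds are real hyperbolic and
connected. For a closed manifold $N$, write $\met(N)$ for its space of
Riemannian metrics and $\Diff(N)$ for its diffeomorphism group, both with the
$C^\infty$ topology. Let $\Diff_0(N)$ consist of the diffeomorphisms homotopic
to the identity. The group $\cD_0(N)=\R^+\times\Diff_0(N)$ acts on $\met(N)$
by $g\cdot(\lambda,\phi)=\lambda\,\phi^*g$. Let $\met^\epsilon(N)$ be the
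subspace of negatively curved metrics whose sectional curvatures $K$ satisfy
$\sup|K|\leq(1+\epsilon)\inf|K|$. Following \cite{FO}, the Teichm\"uller
spaces of $N$ are
$$\cT(N)=\met(N)/\cD_0(N),\qquad \cT^\epsilon(N)=\met^\epsilon(N)/\cD_0(N).$$
When $N$ is hyperbolic, its hyperbolic metric $g^0$ provides the base point.

If $N$ is hyperbolic of dimension at least three, Mostow rigidity says that
$\cT^0(N)$ is a point. The main theorem of Farrell and Ontaneda
\cite[Theorem 1]{FO} shows that an arbitrarily small amount of pinching can
change this. We give a new proof of it, in the following form.

\head{Theorem 1.} {\it Let $k_0\geq1$ and $\epsilon>0$, and let $M$ be a
closed hyperbolic manifold of dimension $n\geq n_0=12(k_0+5)^2$. Then $M$ has
a finite cover $N$ such that the homomorphism
$$\pi_k(\cT^\epsilon(N))\ra\pi_k(\cT(N))$$
is non-zero whenever $1\leq k\leq k_0$ and $n+k\equiv3\pmod4$. For these $k$
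we therefore have $\pi_k(\cT^\epsilon(N))\neq0$. If $k_0\geq4$, none of the
spaces $\cT^\delta(N)$, $\epsilon\leq\delta\leq\infty$, is contractible.}

\head{Addendum.} {\it No cover is needed if $M$ is spin and its injectivity
radius at some point exceeds a constant depending only on $n$ and $\epsilon$.}

\medskip
The corresponding addendum in \cite{FO} asks that $M$ be stably
parallelizable. Some comments on the proof and its sources follow.

\head{1.} The proof in \cite{FO} has a geometric half and a topological half.
The topological half takes two steps. The first finds families of
diffeomorphisms of a disc which give exotic spheres. It uses Igusa's stability
theorem, Hatcher's spectral sequence, the finite generation and the ranks of
the stable pseudoisotopy groups of a point, and the Kervaire--Milnor
computation of $bP_{4m}$. The second shows that these families stay non-trivial
in $\Diff(N)$. It uses Farrell--Jones topological rigidity, smoothing theory,
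and Sullivan's theorem that hyperbolic manifolds are virtually stably
parallelizable. Later papers treat other manifolds \cite{So}, \cite{FS} and
other degrees \cite{BFJ}, but we know of no other proof of Theorem 1.

\head{2.} The closest earlier work on the first step is that of Antonelli,
Burghelea and Kahn \cite{ABK}. They observed that the commutator which
describes the boundary of Milnor's plumbing \cite{Mi} preserves many
coordinates, and so obtained exotic spheres deep in Gromoll's filtration
\cite{Gm}. A remark in Section 3 of \cite{FO}, credited there to the referee,
proposes using their results to improve the bounds. We use their commutator
and prove what we need about it. Quoting \cite{ABK} would leave the second
step, with all its machinery, in place. The point of this note is that a single
characteristic number computation does both steps at once.

\head{3.} The number we compute is essentially the Eells--Kuiper invariant
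\cite{EK} of the boundary of the plumbing. Gluing the ends of a cobordism and
applying the signature theorem is a classical device in the study of inertia
groups; compare Browder \cite{Br}. Hitchin \cite{Hi} and Crowley and Schick
\cite{CS} used another index, the $\alpha$-invariant, to detect families of
diffeomorphisms supported in a disc of a spin manifold.

\head{4.} Beyond elementary topology, we quote Bott periodicity, the
signature theorem, the integrality of the $\hat A$-genus, von Staudt's theorem
and Malcev's theorem, together with the results of Borel and Ebin which make
$\met(N)\ra\cT(N)$ a fibration. Nothing is quoted from \cite{FO}. That paper
also has a separate corollary, for $k=1$ and every $n\geq6$ with
$\Theta_{n+1}\neq0$, which we do not reprove.

\medskip
As in \cite{FO}, Theorem 1 is deduced from a geometric statement and a
topological one. Let $I=[0,1]$. By a {\it $k$-family} on $\R^{n-1}$ we mean a
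smooth family $c$ of diffeomorphisms $c_{t,s}$ of $\R^{n-1}$, indexed by
$(t,s)\in I\times I^{k-1}$, which are supported in a common compact set and
equal the identity for $(t,s)$ near $\p I^k$. Given an $n$-manifold $N$ and an
embedding $e:\R^{n-1}\times(0,1)\ra N$, define $\beta_s\in\Diff(N)$ by
$$\beta_s(e(z,t))=e(c_{t,s}(z),t),$$
and by the identity off the image of $e$. The straight line homotopy shows
that $\beta_s\in\Diff_0(N)$. Since $\beta_s=1$ for $s\in\p I^{k-1}$, we get a
class $[\beta]\in\pi_{k-1}(\Diff(N))$. For $k=1$ it is the isotopy class of a
single diffeomorphism.

\head{Theorem 2.} {\it For every $\epsilon>0$ and every $k$-family $c$ on
$\R^{n-1}$ there is $r>0$ with the following property. If the closed
hyperbolic $n$-manifold $(N,g^0)$ has injectivity radius greater than $3r$ at
some point, then there are an embedding $e$ and a continuous map
$G:I\times I^{k-1}\ra\met^\epsilon(N)$ such that $G(1,s)=\beta_s^*g^0$ and
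$G=g^0$ on all the other faces of the cube.}

\head{Theorem 3.} {\it Suppose that $k\geq1$, $n\geq12(k+5)^2$ and
$n+k\equiv3\pmod4$. There is a $k$-family $c$ on $\R^{n-1}$ such that
$[\beta]\neq0$ in $\pi_{k-1}(\Diff(N))$, for every closed connected spin
$n$-manifold $N$ with vanishing rational Pontryagin classes and every
embedding $e$.}

\medskip
Theorem 2 is a version of \cite[Theorem 2]{FO}. Its proof rests on the same
idea, a slow interpolation of warped metrics, which goes back to Farrell and
Jones \cite{FJ}. Theorem 3 makes no assumption on the curvature or the
fundamental group of $N$. Sections 1, 2 and 3 contain the proofs of Theorems
1, 2 and 3 respectively.

\sect{Section 1. Proof of Theorem 1 and the Addendum.}

We begin with the choice of cover. That residual finiteness yields spin covers
was observed by Long and Reid \cite{LR}.

\head{Lemma 1.1.} {\it The rational Pontryagin classes of a hyperbolic
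manifold vanish. For every $R>0$, a closed hyperbolic manifold $M$ has a finite
cover which is spin and has injectivity radius greater than $R$ at some point.}

\head{Proof.} In an orthonormal coframe the curvature matrix is
$\Omega_{ij}=-\omega_i\wedge\omega_j$. Hence $\Omega^2=0$, and the Pontryagin
forms vanish.

We may assume that $M$ is orientable, so $M=\Gamma\backslash\bH^n$ with
$\Gamma\subset SO_0(n,1)$. The preimage $\tilde\Gamma$ of $\Gamma$ in the
double cover $Spin_0(n,1)$ is a finitely generated matrix group. By Malcev's
theorem \cite{Ma}, such groups are residually finite. Fix $o\in\bH^n$. Only
finitely many $\gamma\neq1$ in $\tilde\Gamma$ move $o$ a distance at most $2R$,
and the central element $-1$ is one of them. Choose a subgroup
$\Gamma'\subset\tilde\Gamma$ of finite index containing none of them. Then
$N=\Gamma'\backslash\bH^n$ has injectivity radius greater than $R$ at the image
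of $o$, and $\Gamma'\backslash Spin_0(n,1)\ra N$ is a spin structure. \done

Let $N$ be closed and hyperbolic. It is aspherical and $\pi_1N$ has trivial
center, so by a theorem of Borel (see \cite[p.~43]{CR}) the isometry group of
any metric on $N$ injects into $Out(\pi_1N)$. If $\lambda\phi^*g=g$ with
$(\lambda,\phi)\in\cD_0(N)$, then $\lambda=1$ by comparing volumes, and hence
$\phi=1$. The action of $\cD_0(N)$ is thus free, and Ebin's slice theorem
\cite{Eb} makes $\met(N)\ra\cT(N)$ a principal $\cD_0(N)$-bundle. Let
$$\p:\pi_k(\cT(N))\ra\pi_{k-1}(\cD_0(N))=\pi_{k-1}(\Diff_0(N))$$
be its boundary map.

\head{Proof of Theorem 1 from Theorems 2 and 3.} For each $k\leq k_0$ with
$n+k\equiv3\pmod4$, take the family given by Theorem 3 and the number that
Theorem 2 assigns to it. Let $r$ be the largest of these numbers. Let $N$ be a
spin cover of $M$ with injectivity radius greater than $3r$ at some point. By
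Lemma 1.1 such a cover exists and Theorem 3 applies to it.

Fix one of these $k$. The map $G$ of Theorem 2 sends $\p I^k$ into the orbit
of $g^0$, so it defines an element of $\pi_k(\cT^\epsilon(N))$. Let $x$ be the
image of this element in $\pi_k(\cT(N))$. As $G$ is a lift of $x$ to
$\met(N)$, we have $\p x=[\beta]$, which is non-zero by Theorem 3. Hence
$x\neq0$.

If $k_0\geq4$, at least one $k$ satisfies the congruence. Since the inclusion
$\cT^\epsilon(N)\ra\cT(N)$ factors through $\cT^\delta(N)$ for
$\delta\geq\epsilon$, the last assertion follows. For the Addendum take $N=M$,
and note that for given $n$ only finitely many $k$ occur. \done

\sect{Section 2. Proof of Theorem 2.}

Regard each $c_{t,s}$ as a diffeomorphism of
$\bS^{n-1}=\R^{n-1}\cup\{\infty\}$, and let $h$ be the round metric. Fix a
smooth function $\chi:\R\ra I$ which is $0$ on $(-\infty,1]$, is $1$ on
$[2,\infty)$, and has $\chi'>0$ on $(1,2)$.

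Let $r\geq2$ and let $B\subset N$ be an embedded geodesic ball of radius $3r$.
In polar coordinates $(z,\rho)\in\bS^{n-1}\times(0,3r)$ on $B$ we have
$g^0=d\rho^2+\sinh^2\!\rho\;h$. Define $e$ by $e(z,\chi(\rho))=(z,\rho)$ for
$1<\rho<2$. The formula
$$\Phi_{t,s}(z,\rho)=(c_{t\chi(\rho),s}(z),\rho)$$
gives a diffeomorphism of $B$ which is the identity for $\rho\leq1$. Put
$$G(t,s)=\bigl(1-\chi(\rho/r)\bigr)\,\Phi_{t,s}^*g^0+\chi(\rho/r)\,g^0$$
on $B$, and $G(t,s)=g^0$ outside $B$.

If $t=0$ or $s\in\p I^{k-1}$, then $\Phi_{t,s}=1$ and $G(t,s)=g^0$. If $t=1$,
then $\Phi_{1,s}=\beta_s|_B$, which is the identity for $\rho\geq2$, and so
$G(1,s)=\beta_s^*g^0$. It remains to prove the following.

\head{Claim.} {\it As $r\ra\infty$, the sectional curvatures of the metrics
$G(t,s)$ tend to $-1$, uniformly in $(t,s)$ and independently of $N$.}

\head{Proof.} Outside the shell $r\leq\rho\leq2r$, the metric $G(t,s)$ is
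locally $\Phi_{t,s}^*g^0$ or $g^0$, hence hyperbolic. On the shell it is
$$d\rho^2+\sinh^2\!\rho\;h_{\rho/r},\qquad\text{where}\quad
h_u=(1-\chi(u))\,c_{t,s}^*h+\chi(u)\,h .$$
Cover $\bS^{n-1}$ by finitely many compact sets, each inside a coordinate
chart. On these sets the coefficients $h_{ij}(z,u)$ of $h_u$ form a compact set
of positive definite matrices, and their first two derivatives in $(z,u)$ are
bounded. These bounds hold for all $(t,s)$ and do not involve $r$.

Near a point $(z_0,\rho_0)$ of the shell, substitute $z=z_0+w/\sinh\rho_0$ and
$\rho=\rho_0+\sigma$. The metric becomes
$$d\sigma^2+(\cosh\sigma+\coth\rho_0\,\sinh\sigma)^2
\sum h_{ij}\Bigl(z_0+\frac{w}{\sinh\rho_0},\frac{\rho_0+\sigma}{r}\Bigr)
dw_i\,dw_j .$$
Since $\rho_0\geq r$, its 2-jet at $(w,\sigma)=0$ is within $O(1/r)$ of the
2-jet of
$$d\sigma^2+e^{2\sigma}\sum h_{ij}(z_0,\rho_0/r)\,dw_i\,dw_j .$$
This last metric is hyperbolic, written in horospherical coordinates, and its
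2-jet ranges over a compact set. Sectional curvature is a continuous function
of the 2-jet and the plane, so the Claim follows, and with it Theorem 2. \done

\sect{Section 3. Proof of Theorem 3.}

We first construct two vector bundles over spheres. The family $c$ is the
commutator of their clutching maps. We then show that a null-homotopy of
$\beta$ would produce a closed spin manifold whose $\hat A$-genus is not an
integer.

\bigskip\noindent{\bf I. Vector bundles of small rank.}

\medskip
The next lemma is a weak form of a theorem of Barratt and Mahowald \cite{BM}.
We prove it by the familiar Adams filtration argument, which here needs only
obstruction theory.

\head{Lemma 3.1.} {\it Let $j\geq1$ be odd, and let $d\geq6j(j+1)$ be a
multiple of $4$. There is an oriented real vector bundle $\xi$ of rank $d-j$
over $\bS^d$ with $\langle\ch(\xi\otimes\C),[\bS^d]\rangle=\pm2$.}

\head{Proof.} Put $\ell=d-j$, an odd number. The fiber $F=SO/SO(\ell)$ of
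$BSO(\ell)\ra BSO$ is $(\ell-1)$-connected. We claim that
\begin{equation}\label{exp}
2^{j+1}\,\pi_i(F)=0\qquad\text{for } i<d.
\end{equation}
In these degrees we may replace $F$ by $SO(d+1)/SO(\ell)$. This space is an
iterated bundle built from the $(j+1)/2$ spaces $T_\nu=SO(\nu+2)/SO(\nu)$,
where $\nu=\ell,\ell+2,\dots,d-1$. Now $T_\nu$ is the unit tangent bundle of
the even-dimensional sphere $\bS^{\nu+1}$, which has Euler number $2$. Since
$i<d\leq2\nu-1$, we are in the range of Freudenthal's theorem, and the
homotopy sequence of this bundle reads
$$\pi_{i+1}(\bS^{\nu+1})\stackrel{\pm2}{\longrightarrow}\pi_i(\bS^\nu)\ra
\pi_i(T_\nu)\ra\pi_i(\bS^{\nu+1})\stackrel{\pm2}{\longrightarrow}
\pi_{i-1}(\bS^\nu).$$
So $4\,\pi_i(T_\nu)=0$, and (\ref{exp}) follows.

Let $C=\bS^2\wedge\C P^2=\bS^4\cup e^6$. As $\pi_5(\bS^4)=\Z_2$, there is a
cellular map $\mu:\bS^6\ra C$ of degree $2$ on the top cell. Let
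$u\in\tilde K(C)$ be the product of the Bott class of $\bS^2$ with $H-1$,
where $H$ is the Hopf line bundle. We have $\ch(H-1)=x+x^2/2$ with $x$ a
generator of $H^2(\C P^2;\Z)$. Therefore
$\langle\ch(\mu^*u),[\bS^6]\rangle=\pm1$. Consider the complexes
$$X_i=C^{\wedge(j+1)(j-i)}\wedge\bS^{\,d-6(j+1)(j-i)},\qquad 0\leq i\leq j,$$
and the maps $\bS^d=X_j\ra X_{j-1}\ra\dots\ra X_0$, each of which is the smash
product of $j+1$ copies of $\mu$ with an identity map. On reduced cellular
chains each map is divisible by $2^{j+1}$. By (\ref{exp}), it induces zero on
reduced cohomology with coefficients in any of the groups
$\pi_\ell(F),\dots,\pi_{d-1}(F)$.

Let $\zeta\in\tilde K(X_0)$ be the external product of the classes $u$ and the
Bott class of the sphere factor. Its pull-back $\zeta'$ to $\bS^d$ has
$\langle\ch\,\zeta',[\bS^d]\rangle=\pm1$. The underlying real bundle of $\zeta$
gives maps $X_i\ra X_0\ra BSO$. We show by induction that $X_i\ra BSO$ lifts to
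$BSO(\ell)$ over the $(\ell+i)$-skeleton. For $i=0$ this holds by the
connectivity of $F$. Given such a lift for some $i<j$, its obstruction class in
$H^{\ell+i+1}(X_i;\pi_{\ell+i}(F))$ pulls back to zero on $X_{i+1}$, which
gives the next case.

The case $i=j$ yields a bundle $\xi$ of rank $\ell$ over $\bS^d$ whose
complexification is stably $\zeta'+\overline{\zeta'}$. Because $4$ divides $d$,
the two summands have the same Chern character. \done

\bigskip\noindent{\bf II. The commutator.}

\medskip
Let $n$ and $k$ be as in Theorem 3, and set
$$n+k=4m-1,\quad a=\lfloor m/2\rfloor,\quad b=m-a,\quad p=4a-1,\quad q=4b-1 .$$
Thus $p+q=(n-1)+k$. Let $j$ be whichever of $k+3$ and $k+4$ is odd. Then
$j\geq5$ and
$$4b\geq4a\geq n/2-1\geq6j(j+1).$$
Lemma 3.1 gives a bundle $\xi_1$ over $\bS^{4a}$ of rank $4a-j\leq q-k$ and a
bundle $\xi_2$ over $\bS^{4b}$ of rank $4b-j\leq p$. Write
$\bS^p=\R^p\cup\{\infty\}$ and $\bS^q=\R^q\cup\{\infty\}$ by stereographic
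projection, and choose smooth clutching maps
$$\alpha_1:\bS^p\ra SO(q-k)\subset SO(q),\qquad\alpha_2:\bS^q\ra SO(p)$$
for these bundles, equal to $1$ outside the open unit balls. Define
diffeomorphisms of $\bS^p\times\bS^q$ by
$$f_1(x,y)=(x,\alpha_1(x)y),\qquad f_2(x,y)=(\alpha_2(y)x,y),\qquad
f=f_1^{-1}f_2^{-1}f_1f_2 .$$

Both $f_1$ and $f_2$ preserve $|x|$ and $|y|$. On the invariant set
$\{|x|\geq1\}$ the first is the identity, and on $\{|y|\geq1\}$ the second is.
Hence $f$ has compact support in $\R^p\times\R^q$. Moreover $f_1$ and $f_2$
preserve the last $k$ coordinates of $y$. After identifying each of these $k$
coordinate lines with $(0,1)$, we can therefore write
$$f(z,t,s)=(c_{t,s}(z),t,s),\qquad
(z,t,s)\in\R^{n-1}\times(0,1)\times(0,1)^{k-1}.$$
This defines the $k$-family $c$.

Given a $(4m-1)$-manifold $Y$ and a chart $\R^{p+q}\times\R\subset Y$, let
$Y_f$ be the result of cutting $Y$ along $\R^{p+q}\times\{0\}$ and regluing by
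$f$. This changes $Y$ only inside a smooth ball in the chart. The complement of
a smooth ball in a sphere is a ball, so
\begin{equation}\label{sum}
Y_f\cong Y\,\#\,\bS^{4m-1}_f
\end{equation}
by a diffeomorphism which is the identity off the chart. (Orientations are
matched by means of the charts.) The manifold in the next lemma is Milnor's
plumbing \cite{Mi}.

\head{Lemma 3.2.} {\it The manifold $\bS^{4m-1}_f$ bounds a compact
$4m$-manifold $P$ which deformation retracts to the union of two embedded
spheres $S_1\cong\bS^{4a}$ and $S_2\cong\bS^{4b}$. These meet transversally in
one point, and the normal bundle of $S_i$ is the sum of $\xi_i$ and a trivial
bundle of positive rank.}

\head{Proof.} Using $SO(q)\subset SO(q+1)$ and $SO(p)\subset SO(p+1)$, the
formulas above extend $f_1$ to a diffeomorphism $\bar f_1$ of
$\bS^p\times\D^{q+1}$, and $f_2$ to a diffeomorphism $\bar f_2$ of
$\D^{p+1}\times\bS^q$. Take three copies $H_0,H_1,H_2$ of
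$\D^{p+1}\times\D^{q+1}$. Attach $H_1$ to $H_0$ by $\bar f_1$, attach $H_2$ to
$H_0$ by $\bar f_2$, and round corners to get $P$. Then $H_0\cup H_i$ is a disc
bundle with clutching map $\alpha_i$, and we let $S_i$ be its zero section.

The boundary of $P$ consists of $\D^{p+1}\times\bS^q\subset H_1$ and
$\bS^p\times\D^{q+1}\subset H_2$, glued by $f_2^{-1}f_1$. If we reparametrize
the first piece by $\bar f_2$ and the second by $\bar f_1$, the gluing map
becomes $f_1^{-1}(f_2^{-1}f_1)f_2=f$. Gluing the same pieces by the identity
gives $\bS^{4m-1}$, so $\p P=\bS^{4m-1}_f$. \done

\bigskip\noindent{\bf III. The $\hat A$-genus.}

\medskip
Let $N$ and $e$ be as in Theorem 3, and suppose that $[\beta]=0$. Put
$Y=N\times\bS^k$. Identify $(0,1)^{k-1}$ with the complement of a point in the
equator $\bS^{k-1}$. Then $\beta$ defines a diffeomorphism
$(x,s)\mapsto(\beta_s(x),s)$ of $N\times\bS^{k-1}$. It equals $f$ in the chart
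given by $e\times1$, and it is the identity elsewhere. So $Y_f$ is the bundle
over $\bS^k$ with fiber $N$ and clutching map $\beta$.

A null-homotopy of $\beta$, which we may take to be smooth, trivializes this
bundle without changing it over the upper hemisphere. By (\ref{sum}) and Lemma
3.2 we obtain a diffeomorphism
$$\phi:Y\#\p P\ra Y$$
which is the identity on $U=N\times\Delta$, where $\Delta\subset\bS^k$ is a
small disc about the north pole and the connected sum is made away from $U$.

The boundary connected sum $Z=(Y\times I)\,\natural\,P$ is a cobordism from $Y$
to $Y\#\p P$, and $Z\simeq Y\vee S_1\vee S_2$. Join its two ends by a cylinder
$V=Y\times I$, attached by the identity at one end and by $\phi$ at the other.
The result is a closed $4m$-manifold $W=Z\cup V$. It is oriented, because
$\phi$ is the identity on $U$.

\head{Claim 3.3.} {\it $W$ has signature $0$, and $2\hat A(W)$ is an integer.}

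\head{Proof.} Classes from $Y$ lie in the radical of the intersection forms of
$Z$ and $V$. Modulo the radical, the form of $V$ is zero, and that of $Z$ is
zero if $a\neq b$ and a hyperbolic plane if $a=b$. By Novikov's theorem, the
signature is additive under gluing along whole boundary components
\cite[\S7]{AS}. So $W$ has signature $0$.

Let $\mathcal S$ be the set of spin structures on $Y$ which extend a fixed one
on $U$. It has one or two elements, since the kernel of
$H^1(Y;\Z_2)\ra H^1(U;\Z_2)$ is $H^1(\bS^k;\Z_2)$. Each element of $\mathcal S$
extends uniquely over $Z$. Restricting to $Y\#\p P$ and applying $\phi$, we get
a map $\Psi:\mathcal S\ra\mathcal S$. As $|\mathcal S|\leq2$, some
$\sigma\in\mathcal S$ satisfies $\Psi^2\sigma=\sigma$. Cutting $W$ along $Y$
and joining two copies end to end gives a double cover of $W$. The structures
$\sigma$ and $\Psi\sigma$ on the two copies fit together, so this cover is
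spin. Its $\hat A$-genus is $2\hat A(W)$, and the $\hat A$-genus of a closed
spin manifold is an integer \cite{AH}. \done

From now on cohomology has rational coefficients.

\head{Claim 3.4.} {\it There are classes $v_1\in H^{4a}(W)$, $v_2\in H^{4b}(W)$
and $w_i\in H^{4i}(W)$ such that
$$\ch(TW\otimes\C)=4m+2v_1+2v_2+w_1+\dots+w_m$$
and $\langle v_1v_2,[W]\rangle=\pm1$. Every other product of two of these
classes, squares included, is zero.}

\head{Proof.} Let $v_1$ be Poincar\'e dual to $S_2$, and $v_2$ to $S_1$. By
Lemma 3.2 the two spheres meet once and each can be pushed off itself. Hence
$\langle v_1v_2,[W]\rangle=\pm1$ and $v_1^2=v_2^2=0$. Also $v_i$ takes the
value $\pm1$ on $S_i$, and it vanishes on the other sphere and on $V$.

The bundle $TW$ is stably $\xi_i$ on $S_i$. Its rational Pontryagin classes
vanish on $V\simeq Y$, by the hypothesis on $N$. By Lemma 3.1 we can therefore
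choose the signs of $v_1$ and $v_2$ so that the class
$$w_1+\dots+w_m=\ch(TW\otimes\C)-4m-2v_1-2v_2$$
vanishes on $Y$, $S_1$ and $S_2$. It then vanishes on both $Z$ and $V$. The
product of a class vanishing on $Z$ and a class vanishing on $V$ comes from
$H^*(W,Z\cup V)=0$. So each $w_i$ has zero product with every class in the
list. \done

We can now compute $\hat A(W)$. Let $B_{2i}$ denote the Bernoulli numbers. The
characteristic series of the $\hat A$-class and the $L$-class have logarithms
$$E(\tau)=\log\frac{\tau/2}{\sinh(\tau/2)}
=-\sum_{i\geq1}\frac{B_{2i}}{2i\,(2i)!}\,\tau^{2i},\qquad
\log\frac{\tau}{\tanh\tau}=2E(2\tau)-E(4\tau).$$
If the total Pontryagin class of $W$ is written formally as
$\prod(1+\tau_\nu^2)$, the part of $\ch(TW\otimes\C)$ in degree $4i>0$ is
$\gamma_i=2\sum_\nu\tau_\nu^{2i}/(2i)!$. The two total classes are thus
$$\hat A=\exp\Bigl(\sum_i\kappa_i\gamma_i\Bigr),\qquad
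L=\exp\Bigl(\sum_i\lambda_i\kappa_i\gamma_i\Bigr),$$
where $\kappa_i=-B_{2i}/4i$ and $\lambda_i=-4^i(4^i-2)$. By Claim 3.4, only two
terms of each exponential survive in top degree. Put
$$\theta=4\kappa_a\kappa_b\langle v_1v_2,[W]\rangle
=\pm\frac{B_{2a}B_{2b}}{4ab},\qquad \omega=\kappa_m\langle w_m,[W]\rangle .$$
Hirzebruch's theorem \cite[\S19]{MS} says that $\langle L,[W]\rangle$ is the
signature of $W$, which is $0$. So
$$\hat A(W)=\theta+\omega,\qquad 0=\lambda_a\lambda_b\,\theta+\lambda_m\,\omega .$$
Eliminating $\omega$ gives
$$\hat A(W)=\pm\frac{B_{2a}B_{2b}}{4ab}
\left(1+\frac{2\,(2^{2a-1}-1)(2^{2b-1}-1)}{2^{2m-1}-1}\right).$$
The factor in parentheses is a quotient of two odd integers. By von Staudt's
theorem \cite[Appendix B]{MS}, each $B_{2i}$ in lowest terms has even
denominator. The denominator of $\hat A(W)$ is therefore divisible by $16$.
This contradicts Claim 3.3. Hence $[\beta]\neq0$, and Theorem 3 is
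established. \done

\head{Remark.} The quadratic bound on $n$ comes only from Lemma 3.1. Barratt
and Mahowald \cite{BM} show that for $a\geq5$ every stable real bundle over
$\bS^{4a}$ is represented by a bundle of rank $2a+1$. If one is willing to
quote this, then $\alpha_1$ and $\alpha_2$ can be taken in $SO(2a+1)$ and
$SO(2b+1)$, and $f$ preserves $2m-4$ of the coordinates of $(x,y)$. The same
proof then gives Theorem 3 whenever $n+k\equiv3\pmod4$, $n+k\geq39$ and
$k\leq n-7$. So Theorem 1 holds with $n_0=\max\{38,\,k_0+7\}$.

\end{document}
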